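# The Geometric Branch of 3d $\mathcal N=3$ Theories from the Superconformal Index at Arbitrary Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate the geometric branch limit of the superconformal index for any number $N$ of M2-branes. The result covers all affine $ADE$ Chern-Simons quivers with flavours, and all circular configurations of $(p,q)$ fivebranes, including those that require $T[\mathrm U(N)]$ walls. In every case the suitably normalised limit is the $N$-th graded symmetric power of its value at rank one. This proves and extends a formula conjectured by Comi, Garavaglia, Harding and Mekareeya for circular quivers with $N=2$. We show that for $N\ge2$ the limit is never the Hilbert series of the geometric branch, and we give a product formula that converts it into that Hilbert series.

## 1 Introduction

The vacua of a 3d $\mathcal N=3$ gauge theory form a union of hyperkähler cones, each with its own Hilbert series. When the theory lives on $N$ M2-branes, one cone is distinguished. This is the geometric branch $\mathrm{Sym}^NX$, which records the positions of the branes on the eight-dimensional cone $X$ that they probe [1–4].

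With $\mathcal N=4$ supersymmetry, the Higgs and Coulomb branch Hilbert series are limits of the superconformal index [5]. Comi, Garavaglia, Harding and Mekareeya [6] extended this method to $\mathcal N=3$ theories by means of an auxiliary axial fugacity. In many examples their limits reproduce the magnetic quivers of [7].

The geometric branch is where their method is incomplete. It works at $N=1$, but at $N=2$ it does not return the Hilbert series of $\mathrm{Sym}^2X$. For circular quivers, the authors of [6] computed the discrepancy at vanishing levels, using relations found in [8]. They conjectured that the same $N=2$ formula holds at all levels, and tested it in one example. Type $D$ was treated only at rank one, and $T[\mathrm U(N)]$ walls only for $N\le2$ and for other branches.

In this work, we determine the limit for all $N$, all $ADE$ types, all levels and all fivebrane charges, and we recover the Hilbert series of $\mathrm{Sym}^NX$ from it. The proof rests on two results. The first gives the full homology of the complex of operators that survives in each flux sector. The second gives the limit of the $T[\mathrm U(N)]$ index with arbitrary background fluxes for both of its symmetries.

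There are precedents for $X=\mathbb C^4$, whose index has a symmetric product limit [9, 10]. For the one-loop quiver, our homological statement corresponds to the derived Harish-Chandra isomorphism. That was conjectured and proved at the level of characters in [11], and is studied further in [12]. Our argument combines Teleman's quantisation theorem with results of Kuznetsov, Nakajima and Scala on Hilbert schemes.

We take the localisation formula for the index, and the identification of the geometric branch with $\mathrm{Sym}^NX$, from the literature. We do not treat fractional branes or orthosymplectic nodes.

Section 2 states the prescription and the results. Section 3 treats affine Dynkin quivers, and Section 4 treats $(p,q)$ fivebranes. The longer proofs are in the appendices.

## 2 The prescription

### 2.1 The theories and their auxiliary fugacities

We consider two families.

**(I) Affine Dynkin quivers.** Take an affine $ADE$ diagram with at least two nodes, with extending node $0$ and minimal imaginary root $\delta$. Node $i$ carries $\mathrm U(N\delta_i)$ at level $k_i$ with $f_i$ flavours, and each edge carries a bifundamental hypermultiplet. We assume that $k\cdot\delta=0$ and that $k$ and $f$ are not both zero. We put $F=f\cdot\delta$.

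**(II) Fivebranes on a circle.** Take $N$ D3-branes on a circle, crossing fivebranes whose primitive charges $(p_i,q_i)$ are not all parallel. A D5-brane is a flavour. Any other fivebrane is a bifundamental placed between duality walls $g_i$ and $g_i^{-1}$, where $g_i\in SL(2,\mathbb Z)$ sends $(1,0)$ to $(p_i,q_i)$ [13, 14]. The generators
$$\mathsf T=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad \mathsf S=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$$
are realised by a unit Chern-Simons level and by $T[\mathrm U(N)]$, respectively.

A chiral multiplet of R-charge $R$, fugacity $y$ and flux $m$ contributes
$$Z^R(y;m)=(yx^{R-1})^{-|m|/2}\prod_{j\ge0}\frac{1-(-1)^mx^{2-R+|m|+2j}y^{-1}}{1-(-1)^mx^{R+|m|+2j}y}.$$
A pair of roots of a vector multiplet contributes $x^{-|m|}\prod_\pm(1-(-1)^mx^{|m|}y^{\pm1})$. The auxiliary fugacity $a$ is assigned as follows, where the first rule is that of [6, Section 5].

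- *Bifundamentals carry $a$, flavours carry $a^{-1}$, and every gauge node has an adjoint chiral carrying $a^{-2}$.*
- *Inside $T[\mathrm U(N)]$, all hypermultiplets carry $a$ and all adjoints carry $a^{-2}$. Each wall comes with one more adjoint chiral, carrying $a^2$, for its topological $\mathrm U(N)$.*

The second rule makes the wall the flipped theory $FT[\mathrm U(N)]$ of [15]. At $a=1$ every adjoint contributes $1$, and the $\mathcal N=3$ index is recovered.

Set $x=zt$, $a=(t/z)^{1/2}$ and $\tau=t^2$. A pair of opposite weights $y^{\pm1}$ with fluxes $\pm m$ then contributes as follows.

| Multiplet | Leading term as $z\to0$ |
|---|---|
| hypermultiplet with $a$ | $z^{\lvert m\rvert}\,\mathrm{PE}[\delta_{m,0}\,t(y+y^{-1})]$ |
| hypermultiplet with $a^{-1}$ | $t^{\lvert m\rvert}$ |
| vector and adjoint with $a^{-2}$ | $z^{-2\lvert m\rvert}\big[\prod_\pm(1-y^{\pm1})(1-\tau y^{\pm1})\big]^{\delta_{m,0}}$ |
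| adjoint with $a^{2}$ | $(z/t)^{\lvert m\rvert}\,\mathrm{PE}[\delta_{m,0}\,\tau(y+y^{-1})]$ |

Each entry is multiplied by a power series in $z$ and $t$ that equals $1$ at $z=0$. A Cartan component of an adjoint with $a^{\mp2}$ gives $(1-\tau)^{\pm1}$.

Let $\widehat H_N$ be the $z\to0$ limit of the resulting index, taken in each flux sector as in [6]. That reference also divides by $Z^1(a^{-2};0)^2$, so its geometric branch limit is
$$H_N=\widehat H_N/(1-\tau)^2 .$$

### 2.2 The limit at arbitrary rank

Write $h_N[f]$ for the coefficient of $\nu^N$ in $\mathrm{PE}[\nu f]$, where PE acts on all fugacities.

**Theorem 1.** *For every theory of type (I) or (II), $H_1$ is the Hilbert series of $X$, and*
$$\mathcal Z(\nu):=\sum_{N\ge0}\nu^N\widehat H_N=\mathrm{PE}\big[\nu\widehat H_1\big].\tag{2.1}$$
*Equivalently, $H_N=(1-\tau)^{-2}\,h_N\big[(1-\tau)^2H_1\big]$.*

The cone $X$ is recalled in Sections 3.3 and 4.3. For $N=2$ the theorem reads
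$$H_2=\tfrac12(1-t^2)^2\Big[H_1(t)^2+\frac{(1+t^2)^2}{(1-t^2)^2}H_1(t^2)\Big],$$
with all fugacities squared in the last term. For circular quivers this is the conjecture of [6, Section 5.2].

### 2.3 The Hilbert series of the geometric branch

**Corollary.** *For $N\ge2$, $H_N$ is never the Hilbert series of $\mathrm{Sym}^NX$. That Hilbert series is given at all ranks by*
$$\sum_{N\ge0}\nu^NH[\mathrm{Sym}^NX]=\prod_{j\ge0}\mathcal Z(\nu t^{2j})^{\,j+1}.\tag{2.2}$$

*Proof.* Set all fugacities other than $t$ to one. Since $\dim_{\mathbb C}X=4$, $\widehat H_1$ has a double pole at $t=1$. Each term of $h_N[\widehat H_1]$ is a product of at most $N$ factors $\widehat H_1(t^r)$. Hence $H_N$ has a pole of order at most $2N+2$, which is less than $\dim_{\mathbb C}\mathrm{Sym}^NX=4N$.

The left side of (2.2) is $\mathrm{PE}[\nu H_1]$. Insert $H_1=\sum_j(j+1)\tau^j\widehat H_1$ and use (2.1). ∎

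## 3 Affine Dynkin quivers

### 3.1 Magnetic fluxes

Let $(\cdot,\cdot)$ be the affine Cartan form. It is even and positive semidefinite, with kernel $\mathbb Z\delta$. By the table, the power of $z$ in the flux sector $m=(m_{i\alpha})$ is
$$\Delta(m)=\sum_{\text{edges }ij}\sum_{\alpha,\beta}|m_{i\alpha}-m_{j\beta}|-2\sum_i\sum_{\alpha<\beta}|m_{i\alpha}-m_{i\beta}|.$$
For $s\in\mathbb Z+\frac12$, let $d_s$ be the vector whose $i$-th entry counts the fluxes at node $i$ that exceed $s$. The distance between two integers is the number of half-integers separating them. Therefore
$$\Delta(m)=-\sum_s(d_s,N\delta-d_s)=\sum_s(d_s,d_s)\ \ge0.\tag{3.1}$$

It follows that the index is a well-defined power series in $z$ and $t$. To see this, fix a total degree $D$. The fluxes that contribute are bounded at some node. If $f_i>0$, the bound comes from the factor $t^{|m_{i\alpha}|}$. If $k_i\ne0$, it holds because the Chern-Simons monomial must be cancelled by the Haar measure and at most $D$ letters. Beyond this bound, every $s$ that separates two fluxes has $d_s\notin\mathbb Z\delta$ and adds at least $2$ to $\Delta$. So only finitely many sectors contribute in degree $D$.

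By (3.1), a sector survives the limit exactly when every $d_s$ is a multiple of $\delta$. This means that each integer $m$ occurs $n_m\delta_i$ times at node $i$, with $\sum_mn_m=N$. Fields connecting different values of $m$ drop out, so
$$\mathcal Z(\nu)=\prod_{m\in\mathbb Z}\sum_{n\ge0}\big(\nu w^mt^{F|m|}\big)^nZ_n(mk).\tag{3.2}$$
Here $w=\prod_iw_i^{\delta_i}$ combines the topological fugacities, and
$$Z_n(\theta)=\oint\prod_i[du_i]\,(\det u_i)^{\theta_i}\;\mathrm{PE}\Big[t\sum_{e=(ij)}\sum_\pm b_e^{\pm1}\operatorname{tr}u_i^{\pm1}\operatorname{tr}u_j^{\mp1}-\tau\sum_i\operatorname{tr}u_i\operatorname{tr}u_i^{-1}\Big].$$
The measure $[du_i]$ is the Haar measure of $\mathrm U(n\delta_i)$. The edge fugacities $b_e$ can be absorbed into $w$ in types $D$ and $E$.

### 3.2 The residual theory

Let $\dim V_i=n\delta_i$ and $G=\prod_iGL(V_i)$. Let $R$ be the space of bifundamental scalars, with moment map $\mu:R\to\mathfrak g$. The surviving fields form the Koszul complex $K=\mathbb C[R]\otimes\Lambda\mathfrak g$ of $\mu$. Its odd generators are the adjoint fermions, of weight $\tau$ and homological degree one. By the Weyl integration formula, $Z_n(\theta)$ is the Euler characteristic of
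$$C_n(\theta)=\Big(K\otimes\bigotimes_i(\det V_i)^{\theta_i}\Big)^G .$$

**Proposition 2.** *Let $\theta\cdot\delta=0$, and let $\mathsf H_\theta$ be the degree zero homology of $C_1(\theta)$. Then, compatibly with all fugacities, the degree $j$ homology of $C_n(\theta)$ is*
$$\tau^j\,\Lambda^j\mathsf H_\theta\otimes\mathrm{Sym}^{n-j}\mathsf H_\theta .\tag{3.3}$$
*Up to a monomial in the $b_e$, the character $\chi_\theta$ of $\mathsf H_\theta$ depends only on the orbit of $\theta$ under the finite Weyl group. If $\theta_i\ge0$ for all $i\ne0$, then $\mathsf H_\theta=H^0(S,L_\theta)$. Here $S$ is the minimal resolution of the corresponding singularity $\mathbb C^2/\Gamma$, and $L_\theta$ has degree $\theta_i$ on the exceptional curve $E_i$.*

The proof is in Appendix B. The alternating sum of the characters of (3.3) is
$$Z_n(\theta)=h_n[(1-\tau)\chi_\theta].$$
Substituting this into (3.2) proves (2.1) for family (I), with
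$$H_1=\frac1{1-\tau}\sum_{m\in\mathbb Z}w^mt^{F|m|}\chi_{mk}.\tag{3.4}$$

The proposition also locates the two missing factors of $(1-\tau)^{-1}$ per brane. One is cancelled by the fermionic homology in degrees $j>0$. The other is the prefactor of (3.4), which the definition of $H_N$ supplies only once.

### 3.3 The case of $N=1$

The cone $X$ is the hyperkähler quotient of $R\times\mathbb C^2/\mathbb Z_F$ by $G/\mathbb C^*$ at $n=1$. The group acts on the second factor through the character $k$, and for $F=0$ that factor is replaced by $T^*\mathbb C^*$ [1–3].

Functions on the second factor form a free $\mathbb C[\phi]$-module. Here $\phi$ has weight $\tau$, and there is one generator of weight $w^mt^{F|m|}$ for each $m$. The moment map equation is $\mu=k\phi$. For the dimension vector $\delta$, the components of $\mu$ along $\mathrm{Lie}(G/\mathbb C^*)$ form a regular sequence [16]. The Hilbert series is thus unchanged if we impose $\mu=0$ instead, and it equals (3.4).

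In types $D$ and $E$ we can make $\chi_\theta$ explicit. Let $c$ be the trivalent node of the finite diagram and $C$ its Cartan matrix. Label the nodes on leg $A=1,2,3$ by $(A,j)$, with $j=1,\dots,\ell_A$ increasing outwards. For dominant $\theta$,
$$\chi_\theta=\tau^{(C^{-1}\theta)_c}\bigg[\frac{\theta_c+1}{1-\tau}+\frac{2\tau}{(1-\tau)^2}-\sum_{A}\sum_{j=1}^{\ell_A}\frac{\tau^{\,j+\sum_{s\le j}s\,\theta_{A,s}}}{(1-\tau^j)(1-\tau^{j+1})}\bigg].\tag{3.5}$$

This follows by localisation for the scaling action on $S$.

1. The curve $E_c$ contains three fixed points, so it is fixed pointwise. The symplectic form has weight $\tau$, so the conormal bundle of $E_c$ is $\mathcal O(2)$ with weight $\tau$.
2. By induction along a leg, the outer end of $E_{A,j}$ is an isolated fixed point with cotangent weights $\tau^{-j}$ and $\tau^{j+1}$.
3. A power of $L_\theta$ is equivariantly trivial on $(\mathbb C^2\setminus0)/\Gamma$. Hence $L_\theta$ corresponds to the $\mathbb Q$-divisor $-\sum_i(C^{-1}\theta)_iE_i$, and its weight on $E_c$ is $\tau^{(C^{-1}\theta)_c}$. Crossing $E_{A,j}$ multiplies this weight by $\tau^{j\theta_{A,j}}$.

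The curve $E_c$ contributes $\sum_{r\ge0}(\theta_c+2r+1)\tau^r$ to the bracket in (3.5), and the isolated points contribute the double sum. Higher cohomology vanishes, as shown in Appendix B.

**Affine $D_4$.** The levels $(k,k,-k,-k;0)$ and $(k,k,k,k;-2k)$ were found to give equal limits at $N=1$ in [6, Appendix C]. Both are Weyl conjugate to $k\omega_c$, where $\omega_c$ is the fundamental weight of the central node. Their limits therefore agree at every $N$. Formula (3.5) gives $\chi_0=1+2t^4+t^6+\dots$ and $\chi_{\omega_c}=2t^4+t^6+\dots$. For $k=1$ and $F=0$ we obtain
$$H_1=\mathrm{PE}\big[t^2+(w+1+w^{-1})(2t^4+t^6)+\dots\big],$$
in agreement with that reference.

## 4 Circular quivers with $(p,q)$ fivebranes

### 4.1 Gauge nodes, flavours and bifundamentals

For a multiset $l$ of $n$ integers, let $P_l(u;\tau)$ be the Hall-Littlewood polynomial. Put $\|l\|=\sum_\alpha|l_\alpha|$ and
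$$\psi_l(u)=P_l(u;\tau)\,\mathrm{PE}[\tau\operatorname{tr}u\operatorname{tr}u^{-1}],\qquad c_l=\prod_{j\in\mathbb Z}(\tau;\tau)_{\mathrm{mult}_j(l)} .$$

Let $\Omega$ be a multiset of $N$ points $(m,l)\in\mathbb Z^2$. We associate with it a function $\Psi_\Omega$ of the fugacities and fluxes of $\mathrm U(N)$. It is supported on the flux given by the first coordinates of $\Omega$. There it is the product, over blocks of equal flux, of the $\psi_l$ labelled by the second coordinates in that block. Let $c_\Omega$ be the product of the corresponding $c_l$. It depends only on the multiplicities of the points, so it is $SL(2,\mathbb Z)$ invariant.

Put $\rho(m)=\sum_{\alpha<\beta}|m_\alpha-m_\beta|$. A gauge node carries $z^{-2\rho(m)}$, and we give half of this power to each adjacent bifundamental or wall. By the orthogonality relation (A.1), the remaining measure pairs $\Psi_\Omega$ only with $\Psi_{\bar\Omega}$, where $\bar\Omega=\{(m,-l)\}$. The value of the pairing is $1/c_\Omega$. Each ingredient of the quiver thus becomes an operator on the $\Psi_\Omega$.

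- A unit Chern-Simons level multiplies by $\prod_\alpha u_\alpha^{m_\alpha}$. It sends $\Psi_\Omega$ to $\Psi_{\mathsf T\Omega}$.
- A flavour multiplies $\Psi_\Omega$ by $\prod_{(m,l)\in\Omega}t^{|m|}$.
- A bifundamental carries $z^{\sum_s(d_s-d'_s)^2}$, where $d_s$ and $d_s'$ count the fluxes above $s$ on its two sides. It therefore preserves the flux. By (A.2), it multiplies $\Psi_\Omega$ by $\prod_{(m,l)\in\Omega}t^{|l|}$.

### 4.2 Limit of the $T[\mathrm U(N)]$ index

Let $(u,m)$ be the flavour fugacities and fluxes of $T[\mathrm U(N)]$, and $(v,r)$ the topological ones. Let $v^{(\kappa)}$ be the set of $v_\alpha$ with $r_\alpha=\kappa$. Let $\Omega_\kappa$ be the multiset of first coordinates of those points of $\Omega$ whose second coordinate is $\kappa$.

**Proposition 3.** *For all $N$ and all background fluxes,*
$$\lim_{z\to0}z^{-\rho(m)}Z_{T[\mathrm U(N)]}(u,m;v,r)=t^{\rho(r)}\sum_\Omega c_\Omega\,\Psi_\Omega(u,m)\prod_{\kappa\in\mathbb Z}P_{\Omega_\kappa}(v^{(\kappa)};\tau).\tag{4.1}$$
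*The sum is over the multisets whose first coordinates form $m$ and whose second coordinates form $r$.*

The proof is in Appendix C. For $m=0$ this is the Hall-Littlewood formula of [17], and for $N=2$ it is the leading term found in [6, Appendix B].

The extra adjoint of the wall contributes $(z/t)^{\rho(r)}$ and turns each $P$ in (4.1) into $\psi$. After including $z^{-\rho(r)}$, the wall has the finite kernel
$$\sum_\Omega c_\Omega\,\Psi_\Omega(u,m)\,\Psi_{\Omega^T}(v,r),$$
where $\Omega^T$ is $\Omega$ with its coordinates exchanged. As an operator, it sends $\Psi_\Omega$ to $\Psi_{\mathsf S\Omega}$. The conjugate wall has $(u,m)$ replaced by $(u^{-1},-m)$, and it acts as $\mathsf S^{-1}$.

### 4.3 The geometric branch

Every duality wall thus permutes the $\Psi_\Omega$ through its action on $\mathbb Z^2$. Conjugating the bifundamental by $g_i$ shows that a $(p_i,q_i)$ fivebrane is diagonal, with eigenvalue
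$$\prod_{(m,l)\in\Omega}t^{|p_il-q_im|}.$$
This formula also covers D5-branes. Topological and baryonic fugacities contribute characters of $\mathbb Z^2$, which combine into a single factor $w^mb^l$ for each point.

Closing the circle takes the trace, which is a sum over all multisets $\Omega$. It converges as a series in $t$ because the charges are not all parallel. We obtain
$$\widehat H_N=h_N\Big[\sum_{(m,l)\in\mathbb Z^2}w^mb^l\,t^{\sum_i|p_il-q_im|}\Big].\tag{4.2}$$

Here $X$ is the toric hyperkähler cone with charges $(p_i,q_i)$ [1, 18]. Its coordinate ring is free over the two complex moment maps, each of weight $\tau$. There is one generator for each lattice point, with the weight shown in (4.2). This proves Theorem 1 for family (II). It also gives a second proof for type $A$, independent of Appendix B.

Let $X_0\subset X$ be the zero fibre of the two moment maps. Then (4.2) says that $H_N$ is the Hilbert series of $\mathbb C^2\times\mathrm{Sym}^NX_0$.

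**The cone over $N^{0,1,0}$.** The charges are $(1,0)$, $(1,1)$ and $(0,1)$. At $w=b=1$ we have $\widehat H_1=1+\sum_{j\ge1}6j\tau^j$. Hence
$$\widehat H_2=1+6t^2+33t^4+90t^6+210t^8+\dots,$$
$$H_2=1+8t^2+48t^4+178t^6+518t^8+\dots.$$
The last series is the sum of the two series printed in [6, Section 5.2.1]. The negative coefficients observed there arise only on decomposing into characters of $\mathfrak{su}(3)$, which does not preserve $X_0$. Formula (2.2) gives $1+8t^2+63t^4+\dots$, as required for $\mathrm{Sym}^2X$.

## A Some useful identities

We use three standard facts from [19, Chapter III], extended to integer parts by multiplying by powers of $\det u$. The first is the symmetrisation formula
$$\frac{c_l}{(1-\tau)^n}P_l=\sum_{\sigma\in S_n}\sigma\Big(u^l\prod_{\alpha<\beta}\frac{1-\tau u_\beta/u_\alpha}{1-u_\beta/u_\alpha}\Big),$$
with $l$ in decreasing order. The second is orthogonality,
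$$\oint[du]\,\mathrm{PE}[-\tau\operatorname{tr}u\operatorname{tr}u^{-1}]\,\psi_l(u)\psi_{l'}(u^{-1})=\delta_{l,l'}/c_l.\tag{A.1}$$
The third is the branching rule
$$P_l(v_1,\dots,v_n)=\sum_{l'}\beta_{l/l'}\,P_{l'}(v_1,\dots,v_{n-1})\,v_n^{\sum l-\sum l'},$$
where $l'$ interlaces $l$. The coefficient $\beta_{l/l'}$ is the product of $1-\tau^{\mathrm{mult}_j(l')}$ over those $j$ with $\mathrm{mult}_j(l')=\mathrm{mult}_j(l)+1$.

Now let $u$ have $n$ entries and $v$ have $n'\in\{n,n+1\}$ entries. Let $\tilde l$ be $l$ with $n'-n$ zeros added. Then
$$B(u,v):=\mathrm{PE}\Big[t\sum_\pm\operatorname{tr}u^{\pm1}\operatorname{tr}v^{\mp1}\Big]=\sum_lt^{\|l\|}c_{\tilde l}\,\psi_l(u)\,\psi_{\tilde l}(v^{-1}).\tag{A.2}$$
Expansions of this kind are familiar from class $\mathcal S$ [20]. We give a proof in the form needed here.

By (A.1), it suffices to show that $\oint[dv]\,B\,P_\lambda(v)$ equals $t^{\|l\|}\psi_l(u)$ if $\lambda=\tilde l$, and vanishes if $\lambda$ is not of this form. The symmetrisation formula turns the integral into
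$$\frac{(1-\tau)^{n'}}{c_\lambda}\oint\prod_\alpha\frac{dv_\alpha}{2\pi iv_\alpha}\,v^\lambda\prod_{\alpha<\beta}(1-\tau v_\beta/v_\alpha)(1-v_\alpha/v_\beta)\,B(u,v).$$
If $\lambda_1\ge n'-n$, there is no pole at $v_1=0$. The pole at $v_1=tu_\gamma$ gives
$$\frac{(tu_\gamma)^{\lambda_1}}{(1-\tau)\prod_{\beta\ne\gamma}(1-u_\beta/u_\gamma)(1-\tau u_\gamma/u_\beta)}$$
times the same integrand with $v_1$ and $u_\gamma$ deleted. If the last part of $\lambda$ is negative, we close that contour outwards instead. The pole at $v_{n'}=u_\gamma/t$ gives the same factor with $\lambda_1$ replaced by $|\lambda_{n'}|$ and all $u$ inverted.

For $n'=n$ these steps remove every variable. The sum of residues is the symmetrisation formula for $t^{\|\lambda\|}\psi_\lambda(u)$.

For $n'=n+1$, remove the nonzero parts. If $\lambda$ has no zero part, the last integral vanishes. If it has $j$ zeros, what remains is the $\mathrm U(j)$ Molien integral with $j-1$ flavours. The mesons are then unconstrained, so the integral equals $\mathrm{PE}[\tau\operatorname{tr}u\operatorname{tr}u^{-1}]$ in the remaining variables. The same remainder and the same residues occur in the case $n'=n$ for $l$. The factors of $c_\lambda$ and $c_l$ due to the zero parts are absorbed in these remainders, and their other factors agree. This proves (A.2).

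## B Detailed computation of Section 3.2

### B.1 Results used

**Quantisation theorem** [21, 22]. Let a reductive group $G$ act linearly on $U$, and let $\zeta$ be a rational character. The unstable points are those that have a limit under a cocharacter $\lambda$ with $\langle\zeta,\lambda\rangle<0$. Write $y_-=\max(-y,0)$ and
$$\eta(\lambda)=\sum_{\text{weights }\beta\text{ of }U}\langle\beta,\lambda\rangle_--\sum_{\text{roots }\alpha}\langle\alpha,\lambda\rangle_-.$$
Suppose that, whenever $\langle\zeta,\lambda\rangle<0$, all $\lambda$-weights of a representation $M$ are less than $\eta(\lambda)$. Then restriction gives
$$(\mathbb C[U]\otimes M)^G\simeq R\Gamma(U^{ss},\mathcal O\otimes M)^G.$$
We apply this term by term to Koszul complexes.

**McKay correspondence** [23, 24]. Let $\xi\cdot\delta=0$ with $\xi_i>0$ for $i\neq0$. The moduli space of $\xi$-stable solutions of $\mu=0$ of dimension $\delta$ is $S$. Its tautological bundles $\mathcal R_i$, normalised by $\mathcal R_0=\mathcal O$, are globally generated, and $\det\mathcal R_i$ has degree $\delta_{ij}$ on $E_j$. The functor $R\Gamma(S,\bigoplus_i\mathcal R_i\otimes-)$ is a derived equivalence with modules over the preprojective algebra.

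**Hilbert schemes** [25, 26]. Let $U=R\oplus V_0\oplus V_0^*$, with the new components denoted by $I$ and $J$, and let $\tilde\mu=\mu+IJ$. Take $\zeta=\xi+\epsilon'e_0$ with $\epsilon'>0$ small, where $e_0$ is the unit vector at node $0$. On $\tilde\mu^{-1}(0)\cap U^{ss}$, the group $G$ acts freely and $\tilde\mu$ is a submersion. The quotient is $\mathrm{Hilb}^n(S)$, and a subscheme $Y\subset S$ corresponds to
$$V_i=H^0(\mathcal R_i\otimes\mathcal O_Y),\qquad I=1,\qquad J=0.\tag{B.1}$$

We recall why the isomorphism has this form. The module (B.1) is an iterated extension of $\xi$-stable modules. By the derived equivalence, its submodules on which $\xi$ vanishes come from subsheaves of $\mathcal O_Y$. The only subsheaf containing $1$ is $\mathcal O_Y$ itself, so (B.1) is $\zeta$-stable. The resulting morphism is injective. Its source and target are smooth, connected [16], of dimension $2n$ and projective over $\mathrm{Sym}^n(\mathbb C^2/\Gamma)$. It is therefore an isomorphism.

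**Scala's formula** [27]. Let $L$ be a line bundle on a smooth quasi-projective surface $S$. Let $\mathcal D_L$ be the line bundle on $\mathrm{Hilb}^n(S)$ induced by $L^{\boxtimes n}$, and let $\mathcal O^{[n]}$ be the tautological bundle. Then
$$H^*(\mathrm{Hilb}^n(S),\Lambda^j\mathcal O^{[n]}\otimes\mathcal D_L)\cong\Lambda^jH^*(S,L)\otimes\mathrm{Sym}^{n-j}H^*(S,L).\tag{B.2}$$
This comes from an isomorphism of torsion-free sheaves on $\mathrm{Sym}^nS$ which is the tautological one over distinct points. It is therefore equivariant.

### B.2 Weyl reflections

We first reduce to dominant $\theta$. This step is the analogue, for our complex, of the Weyl group action on the levels by Seiberg-like dualities [28].

Suppose $\theta_i>0$. Put $V=V_i$ and $\ell=\dim V$. Let $W$ be the sum of the neighbouring spaces, one for each edge, so that $\dim W=2\ell$. Collect the fields at node $i$ into maps $A:V\to W$ and $A':W\to V$, with signs chosen so that $\mu_i=A'A$. The other moment maps depend on these fields only through $AA'$.

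Apply the quantisation theorem to $GL(V)$, with $\zeta=\pm\det$ and $M=\Lambda\mathfrak{gl}(V)\otimes(\det V)^{\pm\theta_i}$. Its hypothesis holds, because $\eta(\lambda)$ exceeds the largest weight of $M$ by at least
$$2\ell\sum_\alpha|\lambda_\alpha|-2\sum_{\alpha<\beta}|\lambda_\alpha-\lambda_\beta|>0.$$

Semistability means that $A'$ is surjective for the upper sign, and that $A$ is injective for the lower sign. In both cases $\mu_i$ is a submersion and the reduction is $T^*\mathrm{Gr}(\ell,W)$, with $AA'$ as its cotangent vector. In terms of the tautological subbundle $W'$, we have $V=t\,(W/W')$ for the upper sign and $V=t^{-1}W'$ for the lower sign. The two line bundles $(\det V)^{\pm\theta_i}$ therefore differ exactly by $(\det W)^{\theta_i}$.

This factor adds $\theta_i$ to the charge of the neighbour across each edge, which together with $\theta_i\to-\theta_i$ is the reflection $s_i$. It also contributes the $n$-th power of a fixed monomial in the $b_e$. So $C_n(\theta)$ and $C_n(s_i\theta)$ are quasi-isomorphic up to that power. The expression (3.3) changes by the same power. We may thus assume $\theta_i\ge0$ for all $i\ne0$.

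### B.3 An auxiliary flavour

On $U=R\oplus V_0\oplus V_0^*$, give the coordinates of $I$ weight $1$ and those of $J$ weight $\tau$. Let $\widetilde K$ be the Koszul complex of the pair $(\tilde\mu,J)$.

The components of $J$ are coordinates, so $\widetilde K\simeq K\otimes\mathbb C[I]$. Since $\theta\cdot\delta=0$, the overall scalars in $G$ act only on $I$. No invariant can therefore involve $I$. Hence the invariants of $\widetilde K\otimes\bigotimes_i(\det V_i)^{\theta_i}$ compute $C_n(\theta)$.

Choose $\xi$ with $\xi\cdot\delta=0$ and $\xi_i=\theta_i+\epsilon$ for $i\neq0$. Put $\zeta=\xi+\epsilon'e_0$ with $0<\epsilon'\ll\epsilon\ll1$, and put $\sigma=\zeta-\theta$. Then $\sigma\cdot\delta>0$, and $|\sigma\cdot d|<1$ for all $0\le d\le n\delta$.

The terms of the twisted complex come from $M=\Lambda\mathfrak g\otimes\Lambda V_0\otimes\bigotimes_i(\det V_i)^{\theta_i}$. For a cocharacter $\lambda=(\lambda_{i\alpha})$, the difference between $\eta(\lambda)$ and the largest weight of $M$ is
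$$\Delta(\lambda)+\sum_\alpha(\lambda_{0\alpha})_--\langle\theta,\lambda\rangle.$$
Define $d_s$ from $\lambda$ as in Section 3.1, and put $d'_s=n\delta-d_s$. By (3.1), the difference equals
$$\sum_{s>0}\big[(d_s,d_s)+\sigma\cdot d_s\big]+\sum_{s<0}\big[(d'_s,d'_s)+(d'_s)_0-\sigma\cdot d'_s\big]-\langle\zeta,\lambda\rangle .$$

Each bracket in the first sum is non-negative. Indeed, either $d_s$ is a multiple of $\delta$, in which case $\sigma\cdot d_s\ge0$, or $(d_s,d_s)\ge2$. Each bracket in the second sum is non-negative, because $(d,d)+d_0\ge1$ for every nonzero $d\ge0$. The difference is therefore positive whenever $\langle\zeta,\lambda\rangle<0$, and we may restrict to $U^{ss}$.

### B.4 Evaluation on the Hilbert scheme

On $U^{ss}$, the Koszul complex of $\tilde\mu$ resolves its zero locus. So $\widetilde K$ descends to the Koszul complex of $J$ on $\mathrm{Hilb}^n(S)$. By (B.1), $J$ vanishes there and $V_0=\mathcal O^{[n]}$. The complex is therefore $\bigoplus_j\tau^j\Lambda^j\mathcal O^{[n]}[j]$, with zero differential.

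The norm formula for the determinant of a finite flat pushforward gives
$$\det V_i=\mathcal D_{\det\mathcal R_i}\otimes(\det\mathcal O^{[n]})^{\delta_i}.$$
Since $\theta\cdot\delta=0$, the twisting line bundle is $\mathcal D_{L_\theta}$, with $L_\theta=\bigotimes_i(\det\mathcal R_i)^{\theta_i}$.

The bundle $L_\theta$ is globally generated. The map $S\to\mathbb C^2/\Gamma$ has fibres of dimension at most one, and $H^1(S,\mathcal O)=0$. Hence $L_\theta$ has no higher cohomology. Formula (B.2) now gives (3.3) with $H^0(S,L_\theta)$ in place of $\mathsf H_\theta$. The case $n=1$ identifies these two spaces. ∎

## C Detailed computation of Section 4.2

We prove Proposition 3 by induction. For $N=1$, both sides of (4.1) equal $u^rv^m$.

Put $\kappa=r_N$. The index of $T[\mathrm U(N)]$ is obtained from that of $T[\mathrm U(N-1)]$ by gauging its flavour symmetry, with variables $(u',m')$. One also inserts a bifundamental and the factor
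$$(\det u/\det u')^\kappa\,v_N^{\sum m-\sum m'}.$$
Let $d_s$ and $d'_s$ count the entries of $m$ and $m'$ above $s$. By induction, the power of $z$ left after removing $z^{\rho(m)}$ is
$$\sum_{\alpha,\beta}|m_\alpha-m'_\beta|-\rho(m)-\rho(m')=\sum_s(d_s-d'_s)(d_s-d'_s-1)\ge0 .$$
Only finitely many $m'$ contribute at each order. The power vanishes exactly when $m'$ interlaces $m$. In that case, blocks of equal flux in $m$ and $m'$ differ in size by at most one.

Take the term $\Omega'$ of (4.1) at rank $N-1$. Apply (A.1) and (A.2) in each block, with the labels shifted by $\kappa$. There are three cases.

- A block of unchanged size keeps its labels.
- A block that grows gains a label $\kappa$. It is multiplied by $1-\tau^j$, where $j$ is the new multiplicity of that label.
- A block that shrinks loses a label $\kappa$, and gives zero if it has none.

Together the blocks also produce $t^{\sum_{\alpha<N}|r_\alpha-\kappa|}$, which completes $t^{\rho(r)}$.

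The resulting multiset $\Omega$ therefore agrees with $\Omega'$ except at the points with second coordinate $\kappa$. The common points cancel in $d_s-d'_s$. So the interlacing condition says exactly that $\Omega'_\kappa$ interlaces $\Omega_\kappa$.

The coefficient $c_{\Omega'}$, multiplied by the factors from the growing blocks, equals $c_\Omega\,\beta_{\Omega_\kappa/\Omega'_\kappa}$. For fixed $\Omega$, the sum over $\Omega'_\kappa$ is then the branching rule of Appendix A, and it produces $P_{\Omega_\kappa}(v^{(\kappa)};\tau)$. This is (4.1) at rank $N$. ∎
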